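\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bt}{\widetilde{B}}
\newcommand{\rb}{\bar\rho}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Vanilla options complete multifactor rough volatility markets}
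\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the market completion problem for Bergomi-type models in which $m$ Brownian motions drive the volatility through an analytic Volterra kernel. If one component of the kernel is of fractional type, then the stock and \emph{any} $m$ distinct vanilla options form a complete market until the first expiry. This holds for all strikes and maturities, all initial forward curves and all non-degenerate correlations, and no smaller number of options suffices. The proof shows that the determinant of the vega matrix is analytic in the forward curve, and evaluates it along curves that concentrate the variance on $m$ dates. For the classical Markovian multifactor Bergomi models we obtain the same conclusion for almost every initial curve.
\end{abstract}

\maketitle

\section{Introduction}

A stochastic volatility model has more sources of noise than stocks, and the missing hedging instruments are sought among listed options. Counting dimensions suggests that $m$ volatility factors call for $m$ options. The count proves nothing, however. All the payoffs are functions of a single variable, the stock price, and their sensitivities to the factors could be linearly dependent. This paper shows that in multifactor rough volatility models they are almost never dependent, whichever options are chosen. The precise statement is Theorem~\ref{thm:main}.

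\subsection{Background}
The problem is well understood for diffusions with one volatility factor. Bajeux-Besnainou and Rochet~\cite{BR} and Romano and Touzi~\cite{RT} gave conditions under which one convex option completes the market, by proving that its vega has a sign. Schwarz~\cite{Schwarz} obtained conditions on the coefficients of a two-dimensional diffusion which allow for more general payoffs.

With several factors, a sign must be replaced by a determinant. Davis~\cite{Davis} proved completeness when the Jacobian of the pricing functions is invertible everywhere. Davis and Ob{\l}\'oj~\cite{DO} showed that it is necessary and sufficient for the Jacobian to be invertible almost everywhere along the trajectories. They also observed that, if the pricing functions are analytic, one point of invertibility is enough. Finding such a point for a given list of vanilla options is the remaining difficulty. The literature on endogenously complete equilibria~\cite{AR,HMT,KP} finds it at the terminal time and propagates it backwards by analyticity in time. This does not apply directly to vanilla options, since the Jacobian of their payoffs has rank at most one. Kramkov and Pulido~\cite{KPu} work in a general filtration and prove that completeness is generic within an analytic family of markets, provided it holds for one member of the family.

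\subsection{Completion without the Markov property}
Forward variance models in use today have several factors~\cite{Bergomi}, fractional kernels~\cite{BFG}, or both~\cite{Romer}. With a fractional kernel there is no finite-dimensional state. Viens and Zhang~\cite{VZ} restored the Markov property by taking as state the curve of conditional expectations of the Volterra process. The hedging results known in this setting use forward variance or volatility derivatives as instruments~\cite{ER,VZ,FHT,Pannier}. To our knowledge, it was not known whether a prescribed family of vanilla options completes a model of this class with $m\ge2$ factors.

The infinite-dimensional state turns out to be an advantage. At any positive time, the forward curve of a rough model has positive probability of being close to any given continuous curve. We may therefore look for a point of invertibility among all curves, including very degenerate ones for which the Jacobian can be computed.

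\subsection{Contributions}
We study the $m\times m$ matrix $\Aa(t,x,\theta)$ of sensitivities of $m$ options to the $m$ factors, at time $t$, log-spot $x$ and forward curve $\theta$. Our results are the following.
\begin{enumerate}
\item[1/] For every $t$ and all but finitely many $x$, the map $\theta\mapsto\det\Aa(t,x,\theta)$ is analytic along lines and is not identically zero; see Lemmas~\ref{lem:analytic} and~\ref{lem:nonzero}.
\item[2/] If the kernel has a fractional component, the market is complete if and only if at least $m$ distinct options are listed at all times; see Theorem~\ref{thm:main}.
\item[3/] Without a fractional component, and in particular in Markovian models, the same equivalence holds for almost every initial curve; see Theorem~\ref{thm:markov}.
\end{enumerate}
The reduction to a single point by analyticity is the idea of~\cite{AR,DO}. We apply it in the curve variable and need no analyticity in time or in the spot. The new step is the construction of that point. We let the curve develop $m$ narrow spikes. In the limit the correlation between stock and volatility disappears, and the vega matrix factorises. One factor is a matrix of values of the kernel. The other is block triangular, with one block per maturity, and each block is handled by total positivity in the strike and the variance.

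We do not treat perfect correlation, nor non-Gaussian models such as rough Heston. We also leave open whether exceptional initial curves exist in the Markovian case.

\subsection{Organisation of the paper}
Section~\ref{sec:framework} describes the model and the market. Section~\ref{sec:vega} expresses the dynamics of option prices in terms of the forward curve. The main theorem is stated in Section~\ref{sec:completion} and deduced there from four lemmas. Section~\ref{sec:markov} deals with Markovian models, and the lemmas are proved in Section~\ref{sec:proofs}.

\section{Framework}\label{sec:framework}

\subsection{The model}
Fix $T>0$ and an integer $m\ge1$. Let $W$ be an $m$-dimensional Brownian motion and $B$ an independent scalar one, both under a pricing measure $\PP$. Let $(\Ff_t)$ be their augmented filtration, and write $\EE_t:=\EE[\,\cdot\,|\Ff_t]$. Interest rates are zero. Given $\rho\in\RR^m$ with $|\rho|<1$, set
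\[
\rb:=\sqrt{1-|\rho|^2},\qquad W^\rho:=\rho^\top W,\qquad \Bt:=W^\rho+\rb B .
\]
For an initial curve $\gamma\in\Cc:=C([0,T],\RR)$ and $S_0>0$, the model is
\begin{equation}\label{eq:model}
Z_s:=\gamma_s+\int_0^sK(s-r)^\top\D W_r,\qquad
\sigma_s:=\E^{g(s,Z_s)},\qquad
\D S_s=S_s\sigma_s\,\D\Bt_s .
\end{equation}
The next two assumptions are in force throughout.

\begin{assumption}\label{ass:K}
The kernel $K:(0,\infty)\to\RR^m$ is real-analytic and square integrable near zero, its components are linearly independent functions, and $Z$ has continuous paths.
\end{assumption}

\begin{assumption}\label{ass:g}
The function $g:[0,T]\times\RR\to\RR$ is continuous. There exist $r_0,\ell,L>0$ such that every $g(s,\cdot)$ extends holomorphically to the strip $\{|\mathrm{Im}\,y|<r_0\}$, and its derivative $g'$ satisfies $|g'|\le L$ on the strip and $g'\ge\ell$ on $\RR$. Moreover $g'(s,y)\to1$ as $y\to+\infty$, uniformly in $s$.
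\end{assumption}

The value $1$ of the limit is a normalisation, since $K$ and $\gamma$ can be rescaled. The third assumption excludes Markovian models and will be invoked explicitly.

\begin{assumption}\label{ass:memory}
There exist $v\in\RR^m$, an integer $j\ge0$ and a positive measure $\nu$ on $[0,\infty)$, whose support has a finite accumulation point, such that
\[
v^\top K^{(j)}(u)=\int\E^{-\lambda u}\,\nu(\D\lambda)\qquad\text{for all }u>0 .
\]
\end{assumption}

\begin{example}[Kernels]
Assumption~\ref{ass:memory} holds as soon as \emph{one} component of $K$ is a non-zero multiple of one of the following functions:
\begin{itemize}
\item the rough kernel $u^{H-1/2}$ with $H\in(0,\frac12)$, for which $j=0$;
\item its damped or shifted versions $\E^{-\beta u}u^{H-1/2}$ and $(u+\beta)^{H-1/2}$, where $\beta>0$;
\item the long-memory kernel $u^{H-1/2}$ with $H\in(\frac12,1)$, for which $j=1$.
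\end{itemize}
The other components may be further kernels of this kind, exponentials or a constant.
\end{example}

\begin{example}[Volatility functions]
The choice $g(s,y)=y$ gives the multifactor rough Bergomi model, and $\gamma$ then parametrises all continuous positive initial forward variance curves. Mixed Bergomi models correspond to
\[
g(s,y)=\tfrac12\log\sum_{k=1}^d c_k(s)\,\E^{2\nu_ky},\qquad 0<\nu_1<\dots<\nu_d=1,
\]
with continuous $c_k>0$. They satisfy Assumption~\ref{ass:g} with $r_0=\pi/8$, $\ell=\nu_1$ and $L=\sqrt2$.
\end{example}

\subsection{The market}
Finitely many puts are traded besides the stock and cash. Put $i$ has strike $\kappa_i>0$, maturity $T_i\in(0,T]$ and listing date $t_i\in[0,T_i)$, and the pairs $(\kappa_i,T_i)$ are distinct. Its price and gains process are
\[
P^i_t:=\EE_t\big[(\kappa_i-S_{T_i})_+\big],\qquad G^i:=\int_0^\cdot\one_{[t_i,T_i)}(t)\,\D P^i_t .
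\]
We denote by $n(t)$ the number of indices $i$ with $t_i\le t<T_i$.

We use puts because $S$ may be a strict local martingale~\cite{Gassiat}. Any of them may be replaced by the call with price $P^i+S-\kappa_i$, which spans the same gains. This is the conditional expectation of the call payoff whenever $S$ is a martingale.

\begin{definition}
The market is \emph{complete on $[0,\tau]$} if every local martingale on $[0,\tau]$ is the sum of a constant and a vector stochastic integral with respect to $(S,(G^i)_i)$.
\end{definition}

\subsection{Notations}
Following~\cite{VZ}, we introduce the forward curve $\Theta^t:=\EE_t[Z]$ and the remainder $I^t:=Z-\Theta^t$, the conditional expectation being taken in the Banach space $\Cc$. For $s\ge t$,
\[
\Theta^t_s=\gamma_s+\int_0^tK(s-r)^\top\D W_r,\qquad I^t_s=\int_t^sK(s-r)^\top\D W_r .
\]
Both are Gaussian elements of $\Cc$, and $I^t$ is independent of $\Ff_t$. The map $t\mapsto\Theta^t$ is continuous in $L^1(\Omega;\Cc)$, and we fix a jointly measurable version. By Fernique's theorem, $\|I^t\|_\infty$ has exponential moments of all orders. We also write
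\[
K^t(s):=K(s-t)\one_{s>t},\qquad k_i:=\log\kappa_i,\qquad p_i(y):=(\kappa_i-\E^y)_+ .
\]
The function $p_i$ is Lipschitz, with derivative $p_i'(y)=-\E^y\one_{y<k_i}$.

\section{The vega representation}\label{sec:vega}

For $t<T_i$, $x\in\RR$ and $\theta\in\Cc$, restart the model at time $t$ from the log-spot $x$ and the curve $\theta$:
\begin{gather*}
\sigma^{t,\theta}_s:=\E^{g(s,\theta_s+I^t_s)},\qquad
\dot\sigma^{t,\theta}_s:=g'(s,\theta_s+I^t_s)\,\sigma^{t,\theta}_s,\\
Y_i:=x+\int_t^{T_i}\sigma^{t,\theta}_s\Big(\D\Bt_s-\tfrac12\sigma^{t,\theta}_s\D s\Big),\qquad
N_i:=\int_t^{T_i}K^t(s)\,\dot\sigma^{t,\theta}_s\Big(\D\Bt_s-\sigma^{t,\theta}_s\D s\Big).
\end{gather*}
The \emph{vega} of option $i$ is the vector
\begin{equation}\label{eq:vega}
\Vv_i(t,x,\theta):=\EE\big[p_i'(Y_i)\,N_i\big]\in\RR^m .
\end{equation}
It depends on $\theta$ only through its restriction to $[t,T_i]$. We shall repeatedly use the bound
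\begin{equation}\label{eq:moments}
|\log\sigma^{t,\theta}_s|\le |g(s,\theta_s)|+L\|I^t\|_\infty ,
\end{equation}
which shows that the suprema over $s$ of $\sigma^{t,\theta}_s$ and of its inverse have moments of all orders.

\begin{proposition}\label{prop:vega}
The map $\Vv_i$ is continuous on $[0,T_i)\times\RR\times\Cc$. On $[0,T_i)$,
\begin{equation}\label{eq:dP}
\D P^i_t=\delta^i_t\,\D S_t+\Vv_i(t,\log S_t,\Theta^t)^\top\D W_t,
\qquad \delta^i_t:=S_t^{-1}\,\EE_t\big[p_i'(\log S_{T_i})\big].
\end{equation}
\end{proposition}

\begin{remark}
Formally, $\Vv_i$ is the derivative of the price with respect to the curve in the direction $K^t$, which is unbounded in rough models. Formula~\eqref{eq:vega} only requires $K^t$ to be square integrable. The analogous formula for volatility derivatives, and its identification with the Clark--Ocone integrand, can be found in~\cite{Pannier}.
\end{remark}

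\begin{proof}
The variable $I^t_s$ is continuous in $t$ in every $L^p(\Omega)$, uniformly in $s$, and $t\mapsto K^t$ is continuous in $L^2([0,T])$. The functions $g(s,\cdot)$ and $g'(s,\cdot)$ are Lipschitz on $\RR$ uniformly in $s$, the latter by Cauchy's estimate. It\^o's isometry then shows that $(t,x,\theta)\mapsto(Y_i,N_i)$ is continuous in $L^2(\Omega)$. Conditionally on $W$, the variable $Y_i$ is a non-degenerate Gaussian, so it has a density. Since $p_i'$ is bounded and has a single discontinuity, $\Vv_i$ is continuous.

Let $Y:=\log S_{T_i}$, and let $D^W$ and $D^B$ denote the Malliavin derivatives. We have $D^W_t\sigma_s=K^t(s)g'(s,Z_s)\sigma_s$ and $D^B_t\sigma_s=0$. By~\cite[Lemma 1.3.4]{Nualart}, $Y\in\mathbb{D}^{1,2}$ and, for almost every $t<T_i$,
\[
D^B_tY=\rb\,\sigma_t,\qquad
D^W_tY=\rho\,\sigma_t+\int_t^{T_i}K^t(s)g'(s,Z_s)\sigma_s\big(\D\Bt_s-\sigma_s\D s\big).
\]
As $Y$ has a density, the chain rule for Lipschitz functions gives $Dp_i(Y)=p_i'(Y)DY$. The Clark--Ocone formula~\cite[Proposition 1.3.14]{Nualart} states that the integrand of the martingale $P^i$ is $\EE_t[p_i'(Y)D_tY]$.

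The terms $\rb\sigma_t$ and $\rho\sigma_t$ are $\Ff_t$-measurable and together produce $\delta^i_t\,\D S_t$. For the remaining term, write $Z=\Theta^t+I^t$. The pair $(\log S_t,\Theta^t)$ is $\Ff_t$-measurable, whereas $I^t$ and the increments of $\Bt$ after $t$ are independent of $\Ff_t$. The conditional expectation is therefore $\Vv_i(t,\log S_t,\Theta^t)$. This substitution is immediate for a countably valued pair, and extends to the general case by the continuity just proved.
\end{proof}

\section{Market completion}\label{sec:completion}

\subsection{The vega determinant}\label{sec:det}
Select $m$ of the options and label them $1,\dots,m$. For $t<T_0:=\min_{i\le m}T_i$, let $\Aa(t,x,\theta)$ be the matrix with rows $\Vv_1^\top,\dots,\Vv_m^\top$, and define
\[
\Delta(t,x,\theta):=\det\Aa(t,x,\theta),\qquad
\mathcal{X}:=\Big\{\tfrac12(k_i+k_j):1\le i,j\le m\Big\}.
\]
The following lemmas are proved in Section~\ref{sec:proofs}. The first two concern the determinant and do not use Assumption~\ref{ass:memory}.

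\begin{lemma}\label{lem:analytic}
For all $t\in[0,T_0)$, $x\in\RR$ and $\theta,\eta\in\Cc$, the map $w\mapsto\Delta(t,x,\theta+w\eta)$ is real-analytic on $\RR$.
\end{lemma}

\begin{lemma}\label{lem:nonzero}
For all $t\in[0,T_0)$ and $x\notin\mathcal{X}$, there exists $\theta\in\Cc$ such that $\Delta(t,x,\theta)\ne0$.
\end{lemma}

The other two concern Gaussian measures.

\begin{lemma}\label{lem:zeros}
Let $\mu$ be a Gaussian measure with full support on a separable Banach space $E$. Let $F:E\to\RR$ be continuous, real-analytic along every line, and not identically zero. Then $\mu(F=0)=0$.
\end{lemma}

\begin{lemma}\label{lem:support}
Under Assumption~\ref{ass:memory}, for every $t\in(0,T)$ the restriction of $\Theta^t$ to $[t,T]$ has full support in $C([t,T],\RR)$.
\end{lemma}

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:K}, \ref{ass:g} and~\ref{ass:memory} hold, and let $\gamma\in\Cc$ be arbitrary.
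\begin{enumerate}
\item[(i)] For every selection of $m$ options and every $t\in(0,T_0)$, the matrix $\Aa(t,\log S_t,\Theta^t)$ is almost surely invertible.
\item[(ii)] For $\tau\in(0,T]$, the market is complete on $[0,\tau]$ if and only if $n(t)\ge m$ for all $t\in[0,\tau)$.
\end{enumerate}
\end{theorem}

\begin{remark}
We comment on the hypotheses and the conclusion.
\begin{enumerate}
\item The options may share the same strike or the same maturity. In particular, $m$ points of a single smile span all $m$ factors.
\item The linear independence in Assumption~\ref{ass:K} is necessary. If $v^\top K\equiv0$ for some $v\neq0$, then $v^\top\Vv_i\equiv0$. By~\eqref{eq:dP}, the martingale $v^\top W-\rb^{-1}(v^\top\rho)B$ is then orthogonal to every traded asset.
\item The everywhere invertibility required in~\cite{Davis} can fail. Let $\rho=0$ and let options $1$ and $2$ have the same maturity. Conditioning on $W$ gives
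\[
\Vv_i=\EE\Big[\Gamma_i\Big(\int_t^{T_i}(\sigma^{t,\theta}_s)^2\D s\Big)\int_t^{T_i}K^t(s)\dot\sigma^{t,\theta}_s\sigma^{t,\theta}_s\D s\Big],
\]
with $\Gamma_i$ as in~\eqref{eq:Gamma} below. At $x=(k_1+k_2)/2$ the functions $\Gamma_1$ and $\Gamma_2$ are proportional, so $\Delta(t,x,\cdot)\equiv0$. Some exceptional set is thus unavoidable in Lemma~\ref{lem:nonzero}.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Fix $t\in(0,T_0)$ and $x\notin\mathcal{X}$, and regard $\Delta(t,x,\cdot)$ as a function on $C([t,T],\RR)$. By Proposition~\ref{prop:vega} and Lemmas~\ref{lem:analytic} and~\ref{lem:nonzero}, it is continuous, analytic along lines and non-zero. Lemmas~\ref{lem:zeros} and~\ref{lem:support} give $\PP(\Delta(t,x,\Theta^t)=0)=0$. Since $\mathcal{X}$ is finite,
\begin{equation}\label{eq:null}
\int_\RR\PP\big(\Delta(t,x,\Theta^t)=0\big)\,\D x=0 .
\end{equation}
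Hence the set $\{x:\Delta(t,x,\Theta^t)=0\}$ is almost surely Lebesgue-null. This set is determined by $W$. Conditionally on $W$, the variable $\log S_t$ is Gaussian with variance $\rb^2\int_0^t\sigma_s^2\D s>0$, so it almost surely avoids the set.

(ii) Suppose that $n\ge m$ on $[0,\tau)$. Split $[0,\tau)$ into finitely many intervals, on each of which a fixed selection of $m$ options is listed. On such an interval, let $\Aa_t$ and $\delta_t=(\delta^i_t)_{i\le m}$ be predictable versions of the integrands in~\eqref{eq:dP}. By (i) and Fubini's theorem, $\Aa_t$ is invertible $\D t\otimes\PP$-almost everywhere.

Every local martingale $M$ satisfies $\D M_t=\varphi_t^\top\D W_t+\psi_t\,\D B_t$ for some predictable, almost surely square integrable $(\varphi,\psi)$. Define
\[
\pi_t:=(\Aa_t^\top)^{-1}\Big(\varphi_t-\frac{\psi_t}{\rb}\,\rho\Big),\qquad
\pi^0_t:=\frac{\psi_t}{\rb\,\sigma_tS_t}-\pi_t^\top\delta_t ,
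\]
and set both to zero where $\Aa_t$ is singular. By~\eqref{eq:dP}, the portfolio holding $\pi^0$ shares and $\pi$ options has volatility vector $(\varphi,\psi)$ with respect to $(W,B)$. Its vector stochastic integral is therefore well defined and reproduces the increments of $M$.

Conversely, suppose that $n(t)<m$ for some $t<\tau$. Since $n$ is a right-continuous step function, $n<m$ on an interval $J\subset[0,\tau)$ of positive length. On $J$, the volatility vectors of $S$ and of the $G^i$ span a proper subspace of $\RR^{m+1}$. Let $\Pi_t$ be the orthogonal projection onto its orthogonal complement; it is predictable and non-zero. For at least one coordinate vector $e$, the martingale $\int\one_J(t)(\Pi_te)^\top\D(W,B)_t$ is non-zero. It is orthogonal to $S$ and to every $G^i$, so it is not a stochastic integral with respect to them.
\end{proof}

The theorem also shows that no option is redundant before all the factors are spanned.

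\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main}, take any $n$ distinct options. Before the first expiry, the instantaneous covariance matrix of $(S,P^1,\dots,P^n)$ has rank $1+\min(n,m)$, $\D t\otimes\PP$-almost everywhere.
\end{corollary}

\begin{proof}
By~\eqref{eq:dP} and since $\rb>0$, the rank is one plus the rank of the family $(\Vv_i)_{i\le n}$. If $n\ge m$, apply Theorem~\ref{thm:main}(i) to $m$ of the options. If $n<m$, apply it after adjoining $m-n$ further options of maturity $T$.
\end{proof}

\section{The Markovian case}\label{sec:markov}

The classical models of~\cite{Bergomi} have $K_l(u)=c_l\E^{-\beta_lu}$, with $c_l\neq0$ and distinct $\beta_l\ge0$. They satisfy Assumption~\ref{ass:K} but not Assumption~\ref{ass:memory}. Indeed, the restriction of $\Theta^t-\gamma$ to $[t,T]$ stays in a space of dimension $m$. The initial curve still ranges over an infinite-dimensional space, and it can play the role of Lemma~\ref{lem:support}. A Borel subset of $\Cc$ is called \emph{Gauss null}~\cite{Phelps} if it is negligible for every Gaussian measure with full support. The complement of such a set is dense.

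\begin{theorem}\label{thm:markov}
Let Assumptions~\ref{ass:K} and~\ref{ass:g} hold, and fix the traded options. There exists a Gauss null set $\mathcal{N}\subset\Cc$ such that, for all $\gamma\notin\mathcal{N}$ and $\tau\in(0,T]$, the market is complete on $[0,\tau]$ if and only if $n(t)\ge m$ for all $t\in[0,\tau)$.
\end{theorem}

\begin{proof}
Neither $\Delta$ nor $\bar\Theta^t:=\Theta^t-\gamma$ depends on $\gamma$. For a selection of $m$ options, define the Borel function
\[
R(\gamma):=\int_0^{T_0}\!\!\int_\RR\PP\big(\Delta(t,x,\gamma+\bar\Theta^t)=0\big)\,\D x\,\D t .
\]
Let $\mu$ be a Gaussian measure with full support on $\Cc$. Its convolution with the law of $\bar\Theta^t$ is again Gaussian with full support. Lemmas~\ref{lem:analytic}, \ref{lem:nonzero} and~\ref{lem:zeros}, together with Tonelli's theorem, yield $\int R\,\D\mu=0$. Thus $\{R>0\}$ is Gauss null. Let $\mathcal{N}$ be the union of these sets over the finitely many selections. If $\gamma\notin\mathcal{N}$, then~\eqref{eq:null} holds for every selection and almost every $t\in(0,T_0)$. The rest of the proof of Theorem~\ref{thm:main} uses nothing more.
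\end{proof}

\section{Proofs of Section~\ref{sec:completion}}\label{sec:proofs}

Throughout this section $t$ is fixed, and we write $I$ for $I^t$.

\subsection{Proof of Lemma~\ref{lem:analytic}}
Since $\theta$ is arbitrary, it suffices to extend each entry of $w\mapsto\Aa(t,x,\theta+w\eta)$ holomorphically to a disc around $w=0$. Fix an option $i$ and a component $h$ of $K^t$. We drop the index $i$, write $N$ for the corresponding component of $N_i$, and take all time integrals over $[t,T_i]$.

\smallskip
\textbf{(1) A Fourier formula.} We use the contour $z=\frac12+\mathrm{i}\xi$, $\xi\in\RR$, as in~\cite{Lewis}. The function $y\mapsto\E^{-(y-k)/2}p'(y)$ belongs to $L^1\cap L^2$, and
\[
\int_\RR\E^{-z(y-k)}p'(y)\,\D y=-\frac{\kappa}{1-z}.
\]
Conditionally on $W$, the pair $(Y,N)$ is Gaussian and $Y$ is non-degenerate. The signed measure $\EE[\E^{(Y-k)/2}N;\,Y\in\D y\,|\,W]$ therefore has a Schwartz density. Parseval's identity gives
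\begin{equation}\label{eq:fourier}
\EE[p'(Y)N\,|\,W]=-\frac{\kappa}{2\pi}\int_\RR\frac{\E^{z(x-k)}}{1-z}\,\mathcal{E}_z\,\mathcal{L}_z\,\D\xi ,
\end{equation}
where, with $Q(z):=\frac12(\rb^2z^2-z)$, $\sigma=\sigma^{t,\theta}$ and $\dot\sigma=\dot\sigma^{t,\theta}$,
\[
\mathcal{E}_z:=\exp\Big(z\int\sigma\,\D W^\rho+Q(z)\int\sigma^2\D s\Big),\qquad
\mathcal{L}_z:=\int h\dot\sigma\,\D W^\rho+(\rb^2z-1)\int h\dot\sigma\sigma\,\D s .
\]

\smallskip
\textbf{(2) Complex curves.} For complex $w$ with $|w|\,\|\eta\|_\infty<r_0$, define $\sigma^w$, $\dot\sigma^w$, $\mathcal{E}_z(w)$ and $\mathcal{L}_z(w)$ by replacing $\theta$ with $\theta+w\eta$. By Assumption~\ref{ass:g},
\[
\sigma^w=\sigma\E^{\zeta},\qquad |\zeta|\le\ep:=L|w|\,\|\eta\|_\infty,\qquad |\dot\sigma^w|\le L\E^{\ep}\sigma ,
\]
where $\zeta$ is adapted. Cauchy's estimates bound the $n$-th Taylor coefficients in $w$ of $\sigma^w$ and $\dot\sigma^w$ by $C^{n+1}\sigma$. Integrating these series term by term, we obtain versions of the stochastic integrals that are almost surely holomorphic in $w$ on a fixed disc. The same then holds for $\mathcal{E}_z(w)$ and $\mathcal{L}_z(w)$, simultaneously for all $z$.

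\smallskip
\textbf{(3) A uniform bound.} Let $q>1$ and $M:=\int\mathrm{Re}(z\E^\zeta)\,\sigma\,\D W^\rho$. Then
\[
\log|\mathcal{E}_z(w)|=M-\frac q2\langle M\rangle+\int b\,\sigma^2\D s,\qquad
b:=\frac q2|\rho|^2\big(\mathrm{Re}(z\E^\zeta)\big)^2+\mathrm{Re}\big(Q(z)\E^{2\zeta}\big).
\]
For $q=1$ and $\zeta=0$ we find
\[
b=-\tfrac18-\tfrac12\rb^2\xi^2\le-\tfrac12\rb^2|z|^2 .
\]
Since $|z|\ge\frac12$, changing $q$ and $\zeta$ modifies $b$ by at most $C(q-1+\ep)|z|^2$ when $q\le2$ and $\ep\le1$. We can thus fix $q>1$ and shrink the disc so that $b\le-c|z|^2$ for all $\xi$, where $c:=\rb^2/4$. With $V:=\int\sigma^2\D s$, it follows that
\[
|\mathcal{E}_z(w)|\le\mathcal{Z}^{1/q}\,\E^{-c|z|^2V}\le\frac{\mathcal{Z}^{1/q}}{c|z|^2V},\qquad
\mathcal{Z}:=\exp\Big(qM-\frac{q^2}2\langle M\rangle\Big).
\]
We have $\EE[\mathcal{Z}]\le1$, and $V^{-1}$ has moments of all orders by~\eqref{eq:moments}. Since $h\in L^2$, the Burkholder--Davis--Gundy inequality gives $\|\mathcal{L}_z(w)\|_{L^p(\Omega)}\le C_p|z|$ for every $p<\infty$. By H\"older's inequality,
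\[
\EE\,\big|\mathcal{E}_z(w)\mathcal{L}_z(w)\big|\le C|z|^{-1},
\]
uniformly on the disc.

As $|1-z|=|z|$, the integrand of~\eqref{eq:fourier} is bounded in $L^1(\D\xi\otimes\PP)$, uniformly in $w$. It is also almost everywhere holomorphic in $w$. By Cauchy's integral formula and Fubini's theorem, its integral with respect to $\D\xi\otimes\PP$ is holomorphic. For real $w$, this integral is the chosen entry of $\Aa(t,x,\theta+w\eta)$. \qed

\subsection{Proof of Lemma~\ref{lem:nonzero}}
Let $\tau_1<\dots<\tau_d$ be the distinct maturities of the $m$ options, and set $\tau_0:=t$. Let $n_\beta$ be the number of options with maturity $\tau_\beta$. Call a family of dates $s_1<\dots<s_m$ \emph{admissible} if exactly $n_\beta$ of them lie in $(\tau_{\beta-1},\tau_\beta)$, for each $\beta$. These dates form \emph{block} $\beta$, and the first of them is its \emph{leading date}.

Given admissible dates and $a\in(0,\infty)^m$, define
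\[
V_j:=a_j\E^{2I_{s_j}},\qquad
\mathsf{G}_{ij}:=\one_{s_j<T_i}\,\EE\Big[V_j\,\Gamma_i\Big(\sum_{l:\,s_l<T_i}V_l\Big)\Big],\qquad
\mathsf{K}_{jl}:=K_l(s_j-t),
\]
where
\begin{equation}\label{eq:Gamma}
\Gamma_i(v):=\frac{\kappa_i\,\E^{(x-k_i)/2}}{\sqrt{2\pi v}}\exp\Big(-\frac{(x-k_i)^2}{2v}-\frac v8\Big).
\end{equation}
Since $x\ne k_i$, the function $\Gamma_i$ is bounded and continuous on $[0,\infty)$ once we set $\Gamma_i(0):=0$. We first show that $\mathsf{G}\mathsf{K}$ is a limit of vega matrices. We then choose the dates and the weights $a$ so that both factors are invertible.

\smallskip
\textbf{(1) Curves with spikes.} Let $\chi$ be a continuous probability density on $\RR$ supported in $[0,1]$, and let $\chi^\ep_j(s):=\ep^{-1}\chi((s-s_j)/\ep)$. Take $\ep$ so small that the intervals $[s_j,s_j+\ep]$ are disjoint and contain no maturity. Since $g$ is continuous and $g'\ge\ell$, the equation
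\[
\E^{2g(s,\theta^\ep_s)}=\ep+\sum_{j=1}^ma_j\chi^\ep_j(s)
\]
defines a curve $\theta^\ep\in\Cc$. We claim that
\begin{equation}\label{eq:limit}
\lim_{\ep\downarrow0}\Aa(t,x,\theta^\ep)=\mathsf{G}\,\mathsf{K}.
\end{equation}

Write $\sigma^\ep:=\sigma^{t,\theta^\ep}$ and $\dot\sigma^\ep:=\dot\sigma^{t,\theta^\ep}$. Then
\[
\sigma^\ep_s=\Big(\ep+\sum_ja_j\chi^\ep_j(s)\Big)^{1/2}\E^{\Lambda^\ep_s},\qquad
\Lambda^\ep_s:=g(s,\theta^\ep_s+I_s)-g(s,\theta^\ep_s),
\]
and $|\Lambda^\ep_s|\le L\|I\|_\infty$. Outside the intervals $[s_j,s_j+\ep]$ we therefore have $\sigma^\ep\le\sqrt\ep\,\E^{L\|I\|_\infty}$. At $s=s_j+\ep u$ with $\chi(u)>0$, we have $\theta^\ep_s\to+\infty$. Assumption~\ref{ass:g} and the continuity of $I$ then give $\Lambda^\ep_s\to I_{s_j}$ and $g'(s,\theta^\ep_s+I_s)\to1$.

The function $K^t$ is square integrable, and continuous at each $s_j$. We change variables from $s$ to $u$ on each interval and apply dominated convergence. This yields
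\[
\sigma^\ep-\sum_j\sqrt{V_j\chi^\ep_j}\longrightarrow0,\qquad
K^t\dot\sigma^\ep-\sum_jK^t(s_j)\sqrt{V_j\chi^\ep_j}\longrightarrow0
\]
in $L^4(\Omega;L^2([t,T]))$, and all four terms are bounded in that space. The approximating processes are adapted, because $\chi^\ep_j$ vanishes before $s_j$. Set $U^\ep_j:=\int(\chi^\ep_j)^{1/2}\D\Bt$. Up to errors that vanish in $L^2(\Omega)$, we obtain
\begin{equation}\label{eq:approx}
Y_i\approx x+\sum_{s_j<T_i}\Big(\sqrt{V_j}\,U^\ep_j-\tfrac12V_j\Big),\qquad
N_i\approx\sum_{s_j<T_i}K^t(s_j)\Big(\sqrt{V_j}\,U^\ep_j-V_j\Big).
\end{equation}

The $U^\ep_j$ are independent standard normal variables, jointly Gaussian with the $I_{s_l}$. By the Cauchy--Schwarz inequality,
\[
\big|\mathrm{Cov}(U^\ep_j,I_{s_l})\big|^2\le\int_{s_j}^{s_j+\ep}|K(s_l-r)|^2\one_{r<s_l}\,\D r\longrightarrow0 .
\]
Hence $(Y_i,N_i)$ converges in law to the pair $(\bar Y_i,\bar N_i)$ given by the right-hand sides of~\eqref{eq:approx}, with $U^\ep$ replaced by a standard normal vector $U$ independent of $I$.

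Let $\bar V_i:=\sum_{s_j<T_i}V_j$, which is positive because $s_1<T_i$. Given $I$, the variable $\bar Y_i$ is normal with mean $x-\bar V_i/2$ and variance $\bar V_i$, so it has no atom. Since $p_i'$ is bounded and $N_i$ is bounded in $L^2(\Omega)$, we conclude that
\[
\Vv_i(t,x,\theta^\ep)\longrightarrow\EE\big[p_i'(\bar Y_i)\bar N_i\big].
\]
In the sense of distributions, $p_i''-p_i'$ is $\kappa_i$ times the Dirac mass at $k_i$. Moreover, $\Gamma_i(\bar V_i)$ is $\kappa_i$ times the conditional density of $\bar Y_i$ at $k_i$. Gaussian integration by parts thus gives, for $s_j<T_i$,
\[
\EE\Big[p_i'(\bar Y_i)\big(\sqrt{V_j}\,U_j-V_j\big)\,\Big|\,I\Big]=V_j\,\Gamma_i(\bar V_i).
\]
This proves~\eqref{eq:limit}.

\smallskip
\textbf{(2) Choice of the dates.} For $t<s_*\le s$, let
\[
c(s_*,s):=\mathrm{Cov}(I_{s_*},I_s)=\int_0^{s_*-t}K(s-s_*+w)^\top K(w)\,\D w .
\]
We claim that there exist admissible dates with the following two properties:
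\begin{enumerate}
\item[(a)] in each block, with leading date $s_*$, the numbers $c(s_*,s_j)$ are distinct as $s_j$ runs over the block, $s_*$ included;
\item[(b)] $\det\mathsf{K}\ne0$.
\end{enumerate}

Property (a) is void for a block with one date, so consider a block with $n_\beta\ge2$; in particular $m\ge2$. For fixed $s_*$, the integral formula defines an analytic function of $s\in(s_*,\infty)$. Suppose that this function is constant for every $s_*\in(\tau_{\beta-1},\tau_\beta)$. Then, for all $\delta>0$ and all $u$ in the interval $J:=(\tau_{\beta-1}-t,\tau_\beta-t)$,
\[
\int_0^uK'(\delta+w)^\top K(w)\,\D w=0 .
\]
Differentiating in $u$ gives $K'(\delta+u)^\top K(u)=0$. By analyticity, $K'(w)^\top K(u)=0$ for all $w>0$ and $u\in J$. By Assumption~\ref{ass:K}, the vectors $K(u)$, $u\in J$, span $\RR^m$. Hence $K$ is constant, which contradicts the linear independence of its $m\ge2$ components.

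There is therefore a leading date $s_*$ for which $c(s_*,\cdot)$ is not constant. This function takes infinitely many values on $(s_*,\tau_\beta)$, so the other dates of the block can be chosen to satisfy (a).

Since $c$ is continuous, property (a) holds on a non-empty open set of admissible dates. The function $(u_1,\dots,u_m)\mapsto\det[K_l(u_j)]$ is analytic on $(0,\infty)^m$, and it is not identically zero by linear independence. It cannot vanish on an open set, so (b) can be achieved as well. We fix such dates.

\smallskip
\textbf{(3) One maturity.} Order the options by maturity. The matrix $\mathsf{G}$ is then block lower triangular, and
\[
\det\mathsf{G}=a_1\cdots a_m\prod_{\beta=1}^dD_\beta(a),\qquad
D_\beta(a):=\det\Big[\,\EE\Big[\E^{2I_{s_j}}\,\Gamma_i\Big(\sum_{s_l<\tau_\beta}a_l\E^{2I_{s_l}}\Big)\Big]\Big]_{i,j}.
\]
Here $i$ runs over the options of maturity $\tau_\beta$ and $j$ over block $\beta$. The function $D_\beta$ is continuous on $[0,\infty)^m$, and it does not depend on the weights of the later blocks. Let $e_\beta\in\RR^m$ be the coordinate vector corresponding to the leading date $s_*$ of block $\beta$. We claim that
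\begin{equation}\label{eq:lead}
D_\beta(\alpha e_\beta)\ne0\qquad\text{for every }\alpha>0 .
\end{equation}

Set $\lambda_j:=c(s_*,s_j)/c(s_*,s_*)$ and $b_i:=(x-k_i)^2/2$. The $\lambda_j$ are distinct by (a). The $b_i$ are positive and distinct, because the strikes are distinct and $x\notin\mathcal{X}$. Gaussian conditioning shows that $\EE[\E^{2I_{s_j}}|I_{s_*}]$ is a positive multiple of $\E^{2\lambda_jI_{s_*}}$. Up to positive factors in each row and each column, the matrix defining $D_\beta(\alpha e_\beta)$ therefore has entries
\[
\int_0^\infty\E^{-b_i/v}\,v^{\lambda_j}\,\omega(v)\,\D v ,
\]
where $\omega(v)>0$ is $v^{-1/2}\E^{-v/8}$ times the lognormal density of $\alpha\E^{2I_{s_*}}$.

By the basic composition formula of total positivity~\cite{Karlin}, also known as Andr\'eief's identity, its determinant equals
\[
\int_{0<v_1<\dots<v_{n_\beta}}\det\big[\E^{-b_i/v_l}\big]_{i,l}\;\det\big[v_l^{\lambda_j}\big]_{j,l}\;\prod_l\omega(v_l)\,\D v_l .
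\]
By Rolle's theorem, a non-trivial combination of $n$ real exponentials with distinct rates has at most $n-1$ real zeros. We apply this in the variables $1/v$ and $\log v$. Neither determinant vanishes on the domain of integration, which is connected. The integrand thus has a constant strict sign, and~\eqref{eq:lead} follows.

\smallskip
\textbf{(4) Choice of the weights.} We proceed backwards through the blocks. Let $a^{(d)}:=e_d$, so that $D_d(a^{(d)})\neq0$. Suppose that $a^{(\beta+1)}$ is a positive combination of $e_{\beta+1},\dots,e_d$ at which $D_{\beta+1},\dots,D_d$ are non-zero. Put $a^{(\beta)}:=a^{(\beta+1)}+\alpha e_\beta$. For small $\alpha>0$, these determinants remain non-zero by continuity. Furthermore, $D_\beta(a^{(\beta)})=D_\beta(\alpha e_\beta)\ne0$ by~\eqref{eq:lead}.

All the $D_\beta$ are therefore non-zero at $a^{(1)}$, and hence at some nearby point $a\in(0,\infty)^m$. For this choice $\det(\mathsf{G}\mathsf{K})\ne0$. By~\eqref{eq:limit}, $\Delta(t,x,\theta^\ep)\ne0$ for all small $\ep$. \qed

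\subsection{Proof of Lemma~\ref{lem:zeros}}
This is a standard fact, and we include the argument for completeness. By~\cite[Theorems 3.5.1 and 3.6.1]{Bogachev}, $\mu$ is the law of an almost surely convergent series $\theta_0+\sum_jU_je_j$, where the $U_j$ are independent standard normal variables and the $e_j$ span a dense subspace of $E$. Write $R_n:=\sum_{j>n}U_je_j$.

Choose $\theta^*$ and $\ep>0$ such that $F$ does not vanish on the ball of centre $\theta^*$ and radius $2\ep$. For all large $n$, there exists $y^*\in\RR^n$ with $\|\theta_0+\sum_{j\le n}y^*_je_j-\theta^*\|<\ep$. On the event $\{\|R_n\|<\ep\}$, the function
\[
y\longmapsto F\Big(\theta_0+\sum_{j\le n}y_je_j+R_n\Big)
\]
is non-zero at $y^*$. It therefore has countably many zeros on each line through $y^*$. In polar coordinates centred at $y^*$, its zero set is seen to be Lebesgue-null. Since $(U_1,\dots,U_n)$ has a density and is independent of $R_n$, we get $\mu(F=0)\le\PP(\|R_n\|\ge\ep)$. The right-hand side tends to zero as $n\to\infty$. \qed

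\subsection{Proof of Lemma~\ref{lem:support}}
The support of a Gaussian measure is a closed affine subspace~\cite[Theorem 3.6.1]{Bogachev}. By the Hahn--Banach theorem, it suffices to show that a finite signed measure $\mu$ on $[t,T]$ must vanish if
\[
0=\mathrm{Var}\int\Theta^t_s\,\mu(\D s)=\int_0^t\Big|\int K(s-r)\,\mu(\D s)\Big|^2\D r .
\]
The inner integral is smooth in $r\in(0,t)$, so it vanishes identically there. Differentiate it $j$ times, multiply by $v^\top$ and apply Assumption~\ref{ass:memory}. With $u=t-r$, we obtain
\[
\int\E^{-\lambda u}\,\widehat\mu(\lambda)\,\nu(\D\lambda)=0\quad\text{for all }u\in(0,t),\qquad
\widehat\mu(\lambda):=\int\E^{-\lambda(s-t)}\mu(\D s).
\]
Since $\widehat\mu$ is bounded on $[0,\infty)$, the left-hand side is analytic in $u\in(0,\infty)$, and it vanishes for all $u>0$. By uniqueness of Laplace transforms, the measure $\widehat\mu\,\nu$ is zero. The entire function $\widehat\mu$ thus vanishes on the support of $\nu$, which has a finite accumulation point. Hence $\widehat\mu\equiv0$ and $\mu=0$. \qed

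\end{document}
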